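# Specific heat of the Kelvin modes in a vortex tangle of arbitrary shape and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that any smooth vortex tangle, with curvature and mutual induction fully included, has as many Kelvin modes below a given frequency as a straight line of equal length, up to an error bounded by an explicit integral over the tangle. Neither stability nor a minimal distance between the lines is required. The specific heat therefore takes its straight line value with a relative error of order $q/k_T$, up to a logarithm. Here $k_T$ is the thermal wave number, and $q^2$ is typically of the order of the line density $L_0$. In a stable rotating array, the coupling of the lines always raises the specific heat, in the triangular lattice by a term proportional to $L_0^{7/2}T^{-2}$. The first anharmonic contribution, proportional to $L_0T^2$, is also obtained.

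---

Calorimetry has been proposed as a probe of superfluid turbulence in the mK range, where second sound is not available [1]. Fischer [2] noticed that Kelvin waves may then store as much heat as phonons. He found the ratio of the two specific heats to be proportional to $L_0T^{-5/2}$, with $L_0$ the smoothed line length per volume. The quantum and thermal properties of an isolated line or ring have been studied by several authors [3–6], and a correction due to rotation is known [6]. The step from one line to a tangle has, however, remained an assumption. In Ref. [2], each filament is assigned the spectrum of an isolated ring, to logarithmic accuracy, and this is expected to fail at high density. The influence of mutual induction on the thermodynamics was left as an open problem in Ref. [5], and no later solution appears to exist. Here, the mode density and specific heat of an arbitrary tangle will be derived from the Biot–Savart energy, with error bounds valid at all densities and temperatures. The corrections due to the coupling of lines in an array, and to the interaction of the waves, will then be calculated.

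The specific heats of the phonons and of the line oscillations in a volume $\mathcal V$ are

$$
\frac{C_{\rm ph}}{k_B}=\frac{2\pi^2}{15}\mathcal V\left(\frac{k_BT}{\hbar c_s}\right)^3,\qquad
\frac{C_{\rm L}}{k_B}=\sum_\alpha f\!\left(\frac{\hbar\omega_\alpha}{k_BT}\right),\qquad f(x)=\frac{(x/2)^2}{\sinh^2(x/2)} . \tag{1}
$$

Here $c_s$ is the speed of sound, and the sum runs over the linearly independent modes with real positive frequency. As in Ref. [2], the smoothed tangle is held fixed on the time scale of the thermal modes, and these are taken to be thermally populated.

Let the tangle consist of smooth closed curves $\mathbf X(s)$, with tangent $\mathbf t$, curvature vector $\boldsymbol\kappa$ and total length $\mathcal L=L_0\mathcal V$. Its energy is

$$
\mathcal E=\frac{\rho\Gamma^2}{8\pi}\oint\!\!\oint g(r^2)\,d\mathbf X\cdot d\mathbf X'+\rho\Gamma\nu_c\oint ds ,\qquad \mathbf r=\mathbf X-\mathbf X' , \tag{2}
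$$

where $\rho$ is the mass density, $\Gamma=h/m$, and the last term is the core energy. The function $g$ is smooth and equals $1/r$ outside a core radius $a$. The cutoff thus preserves rotational invariance, the importance of which is stressed in Ref. [7]. We write $g_j$ for the $j$th derivative of $g$ with respect to $r^2$, so that $|g_j|\lesssim(r+a)^{-2j-1}$. Throughout, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ in the bounds depend only on the core profile and on $\nu_c/\Gamma$.

The induced velocity is $\mathbf v=(\Gamma/2\pi)\oint g_1\,\mathbf r\times\mathbf t'\,ds'$. Under a normal displacement $\mathbf u(s)$, the first term of (2) varies by $\rho\Gamma\oint\mathbf v\cdot(\mathbf u\times d\mathbf X)$. The velocity field changes by $(\Gamma/4\pi)\,\mathrm{curl\,curl}\oint g\,\mathbf p'ds'$, where $\mathbf p=\mathbf u\times\mathbf t$. The second variation of (2) is therefore $\rho\Gamma\langle u,\mathcal Hu\rangle$, with

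$$
\begin{aligned}
\langle u,\mathcal Hu\rangle={}&\oint ds\Big\{\nu_c|\nabla_s\mathbf u|^2+v_\parallel(\mathbf t\times\mathbf u)\cdot\nabla_s\mathbf u+\big[(\mathbf u\cdot\nabla)\mathbf v-(\boldsymbol\kappa\cdot\mathbf u)\mathbf v\big]\cdot\mathbf p\Big\}\\
&+\frac\Gamma\pi\oint\!\!\oint ds\,ds'\Big\{g_2(\mathbf p\cdot\mathbf r)(\mathbf p'\cdot\mathbf r)-(g_1+r^2g_2)\,\mathbf p\cdot\mathbf p'\Big\}.
\end{aligned}\tag{3}
$$

Here $\nabla_s$ is the normal part of $\partial_s$, and $v_\parallel=\mathbf v\cdot\mathbf t$. The balance with the Magnus force makes the frequencies the eigenvalues of $D=\Sigma\mathcal H$, acting on complex $\mathbf u$. The operator $\Sigma=i\,\mathbf t\times$ is Hermitian, and $\Sigma^2=1$.

For a straight line, (3) gives the Kelvin spectrum

$$
\omega_{\rm K}(k)=\nu_ck^2+\frac{\Gamma}{2\pi}\int_0^\infty\! d\sigma\big[k^2g\cos k\sigma+2g_1(1-\cos k\sigma)\big]\simeq\frac{\Gamma k^2}{4\pi}\ln\frac1{|k|\xi}, \tag{4}
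$$

where $g$ and $g_1$ are taken at $\sigma^2$, and the last form holds for $|k|a\ll1$. The length $\xi$ is given by $\ln(a/\xi)=I-\gamma_E-\frac12+4\pi\nu_c/\Gamma$, with $I=\int_0^ag\,d\sigma$ and Euler's constant $\gamma_E$. We take $\nu_c/\Gamma$ large enough that, for all $k>0$,

$$
\frac{d\omega_{\rm K}}{dk}\asymp\Gamma k\ln\Big(2+\frac1{ka}\Big),\qquad \Big|\frac{d^2\omega_{\rm K}}{dk^2}\Big|\lesssim\Gamma\ln\Big(2+\frac1{ka}\Big). \tag{5}
$$

Any value of $\xi$ can still be fitted by the choice of $a$. The wave numbers $k_\omega$ and $k_T$ are defined by $\omega_{\rm K}(k_\omega)=\omega$ and $\hbar\omega_{\rm K}(k_T)=k_BT$.

The geometry of the tangle will enter through one further wave number. Let $\lambda(s)$ be the largest length such that $|\boldsymbol\kappa|\le1/\lambda$ on the whole arc $|s'-s|\le\lambda$. A loop of length $\ell$ has total curvature at least $2\pi$, so that $\lambda<\ell/2$. We define

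$$
\mu(s)=\frac{\Gamma}{\lambda^2}\ln\Big(2+\frac\lambda a\Big)+\Gamma\int_{\rm far}\frac{ds'}{(r+a)^3}+\frac{|\mathbf v|}{\lambda}, \tag{6}
$$

$$
\eta(s)=\frac{\mu}{\Gamma}+\frac{v_\parallel^2}{\Gamma^2},\qquad q^2=\frac1{\mathcal L}\oint\eta\,ds , \tag{7}
$$

where "far" denotes the entire tangle outside that arc. It will now be shown that the number $N(\omega)$ of modes with $0<\omega_\alpha<\omega$ obeys

$$
\Big|N(\omega)-\frac{\mathcal Lk_\omega}{\pi}\Big|\lesssim\mathcal Lq\,\ln\Big(2+\frac{k_\omega}{q}\Big) \tag{8}
$$

for every tangle and every $\omega>0$.

We first compare (3) with $\mathcal H_0=\omega_{\rm K}(-i\nabla_s)$. Let $\tilde{\mathbf u}$ be $\mathbf u(s+\sigma)$, parallel transported back to $s$. Apart from the $\nu_c$ term, which it shares with (3), the form of $\mathcal H_0$ is

$$
\frac\Gamma{2\pi}\oint ds\int_{-\infty}^\infty d\sigma\,\big[g_1|\mathbf u|^2-2(g_1+\sigma^2g_2)\,\mathbf u\cdot\tilde{\mathbf u}\big],
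$$

with the $g_j$ taken at $\sigma^2$. Its second term corresponds to the double integral in (3). Its first term corresponds to

$$
[(\mathbf u\cdot\nabla)\mathbf v]\cdot\mathbf p=\frac\Gamma{2\pi}\oint ds'\big[g_1|\mathbf u|^2\,\mathbf t\cdot\mathbf t'+2g_2(\mathbf u\cdot\mathbf r)(\mathbf r\times\mathbf t')\cdot\mathbf p\big].
$$

For $|\sigma|\le\lambda$, the curvature bound gives $r>|\sigma|/2$ and

$$
r^2=\sigma^2+O(\sigma^4/\lambda^2),\qquad \mathbf t\cdot\mathbf t'=1+O(\sigma^2/\lambda^2),\qquad \mathbf p\cdot\mathbf p'=\mathbf u\cdot\tilde{\mathbf u}+O(\sigma^2/\lambda^2)|\mathbf u||\mathbf u'| .
$$

The components of $\mathbf r$ normal to $\mathbf t$ or to $\mathbf t'$ are $O(\sigma^2/\lambda)$. On the arc, the curved and straight kernels therefore differ by $O\big(\Gamma\lambda^{-2}(|\sigma|+a)^{-1}\big)$, which integrates to the first term of (6). Off the arc, the straight kernels integrate to $O(\Gamma/\lambda^2)$, and the curved ones are bounded by the second term of (6). The term containing $\boldsymbol\kappa$ is bounded by the third. Using the symmetry of the kernels and $2|\mathbf u||\mathbf u'|\le|\mathbf u|^2+|\mathbf u'|^2$, we arrive at

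$$
\mathcal H=\mathcal H_0+W+\mathcal H_1,\qquad|\langle u,\mathcal H_1u\rangle|\lesssim\oint\mu|\mathbf u|^2ds , \tag{9}
$$

where $W$ is the Doppler term proportional to $v_\parallel$. For a tangle which is not stationary, $\mathcal H$ depends on how the displaced line is parametrized. A second order displacement of size $|\mathbf u|^2/\lambda$ preserves (9), however, so the bounds below are insensitive to this choice.

Since $D$ is not Hermitian and may have unstable modes, we count its frequencies by a Krein signature argument (see, e.g., Ref. [8]). Let $N_-(\omega)$ be the number of negative eigenvalues of the Hermitian operator $\mathcal H-\omega\Sigma$. Let $M$ be the number of nonpositive eigenvalues of $\mathcal H$. As $\omega$ grows from zero, an eigenvalue of $\mathcal H-\omega\Sigma$ can change sign only at a mode frequency. Hence $N_-\le M+N$.

Conversely, modes with different real frequencies are orthogonal with respect to both $\mathcal H$ and $\Sigma$. We may thus choose the $N$ modes so that they diagonalize both forms. At most $M$ of them have $\langle u,\mathcal Hu\rangle\le0$. For each of the others,

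$$
\langle u,(\mathcal H-\omega\Sigma)u\rangle=(1-\omega/\omega_\alpha)\langle u,\mathcal Hu\rangle<0,
$$

so that $N-M\le N_-$. Altogether,

$$
|N(\omega)-N_-(\omega)|\le M . \tag{10}
$$

The numbers $N_-$ and $M$ can be estimated in the manner of Birman and Schwinger [9]. For any $\epsilon>0$, which may differ from loop to loop, we have $|v_\parallel||\mathbf u||\nabla_s\mathbf u|\le\epsilon|\nabla_s\mathbf u|^2+v_\parallel^2|\mathbf u|^2/4\epsilon$. By (9), $\mathcal H-\omega\Sigma$ then lies between the two operators $A\pm(\epsilon k^2+U)$, where

$$
A=\mathcal H_0-\omega\Sigma,\qquad k=-i\nabla_s,\qquad U={\rm const}\cdot\mu+v_\parallel^2/4\epsilon .
$$

These operators do not couple different loops. We may therefore consider one loop, and let $q$ refer to that loop alone, so that $q\ell\gtrsim1$. The eigenvectors of $A$ are circularly polarized waves of constant modulus. For each polarization, their wave numbers have spacing $2\pi/\ell$, and the eigenvalues are $\omega_{\rm K}(k)\mp\omega$. By (5), $|A|\ge\nu_0|k^2-k_\omega^2|$ with $\nu_0\asymp\Gamma$.

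We discard the $O(\ell q)$ waves with $\big||k|-k_\omega\big|<q$, and choose $\epsilon=\nu_0q/[2(k_\omega+q)]$. On the remaining waves, $\epsilon k^2\le|A|/2$. Furthermore, $\oint U\,ds\lesssim\Gamma\ell q(k_\omega+q)$, so that

$$
{\rm Tr}\,|A|^{-1/2}U|A|^{-1/2}\le\frac1\ell\oint U\,ds\,\sum\frac1{\nu_0|k^2-k_\omega^2|}\lesssim\ell q\ln\Big(2+\frac{k_\omega}q\Big). \tag{11}
$$

At most four times this many eigenvalues of $|A|^{-1/2}U|A|^{-1/2}$ exceed $\frac14$. There is consequently a subspace, of codimension bounded by the right hand side of (11), on which $\epsilon k^2+U\le\frac34|A|$. Both bounding operators are negative on its intersection with the negative spectral subspace of $A$, and positive on its intersection with the positive one.

Now $A$ has $\ell k_\omega/\pi+O(1)$ negative eigenvalues. By the minimax principle, the numbers of negative and of nonpositive eigenvalues of the bounding operators differ from $\ell k_\omega/\pi$ by at most the right hand side of (11). That expression is concave and increasing in $q$, so summation over the loops gives (8) with $N_-$ in place of $N$. At $\omega=0$, it gives $M\lesssim\mathcal Lq$. With (10), this proves (8).

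The specific heat follows on integrating $N(\omega)$ against the probability measure $-df(\hbar\omega/k_BT)$:

$$
\Big|\frac{C_{\rm L}}{k_B}-\mathcal Lc_0(T)\Big|\lesssim\mathcal Lq\ln\Big(2+\frac{k_T}q\Big),\qquad c_0(T)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,f\!\left(\frac{\hbar\omega_{\rm K}}{k_BT}\right). \tag{12}
$$

This holds at all temperatures. The same integration by parts applies to the energy for any occupation number depending on frequency. The proportionality to $L_0$ away from equilibrium, anticipated in Ref. [2], thus follows from (8) as well.

The coefficient $c_0$ is the single line result. Put $\Lambda=\ln(1/k_T\xi)$ and $x=\hbar\omega/k_BT$, so that $k_\omega=k_Tx^{1/2}[1+\ln x/(4\Lambda)+\dots]$. The moments $-\int_0^\infty x^y\,df=y\,(y+1)!\,\zeta(y+1)$ then give

$$
c_0=\frac{3\zeta(\frac32)}{4}\sqrt{\frac{k_BT}{\hbar\Gamma\Lambda}}\,\Big[1+\frac{0.30}{\Lambda}+O(\Lambda^{-2})\Big]. \tag{13}
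$$

Only the *mean* of $\eta$ enters (12). If curvatures and inverse spacings are of order $L_0^{1/2}$, and velocities of order $\Gamma L_0^{1/2}$, then $q\sim L_0^{1/2}$ up to logarithms. Two lines crossing at a small distance $d$ add about $1/d$ to $\oint\eta\,ds$. For randomly placed lines, such encounters merely contribute another logarithm. The order of the error cannot be improved in general, apart from logarithms, because antiparallel lines at distance $d$ lose a band of modes with $|k|\lesssim1/d$ to the Crow instability [10].

The *shifts* of the frequencies matter much less than this loss of modes. Suppose that $\eta(s)\le\delta k_T^2$ everywhere, with a sufficiently small constant $\delta$. Let $\tilde C_{\rm L}=\frac12k_B{\rm Tr}f(\hbar D/k_BT)$, which extends (1) to the nonoscillating modes, taken at their complex frequencies. Then the relative error is of second order in $q/k_T$:

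$$
\big|\tilde C_{\rm L}/k_B-\mathcal Lc_0\big|\lesssim\mathcal Lq^2/k_T . \tag{14}
$$

To see this, choose units with $k_T=k_BT/\hbar=1$. Then $\Gamma\lesssim1$, both $\mu$ and $v_\parallel^2$ are $O(\eta)$, and $\omega_{\rm K}\gtrsim|k|^{7/4}$ for $|k|>1$. The operators $D_0=\Sigma\mathcal H_0$ and $w=\Sigma W=i(v_\parallel\nabla_s+\frac12\partial_sv_\parallel)$ are Hermitian. Moreover $|\partial_sv_\parallel|\lesssim\mu$, by the estimates leading to (9) and $\mathbf t\cdot(\mathbf r\times\mathbf t')=O(|\sigma|^3/\lambda^2)$ on the arc. The remainder is $V=\Sigma\mathcal H_1=\mu^{1/2}Y\mu^{1/2}$ with $\|Y\|\lesssim1$, so that $\|V\|\le\pi/2$.

Since $f(z)$ is analytic for $|{\rm Im}\,z|<2\pi$ and decays exponentially, ${\rm Tr}f(D)$ is a Cauchy integral of $f(z)\,{\rm Tr}(z-D)^{-1}$ along ${\rm Im}\,z=\pm\pi$. Let $R_0$, $R_1$ and $R$ be the resolvents of $D_0$, $D_0+w$ and $D$. Their norms on these lines are at most $2/\pi$. At $z=\pm i\pi$, summation over the eigenvectors of $D_0$ gives the Hilbert–Schmidt bounds

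$$
\|\mu^{1/2}R_0\|_2^2+\|wR_0\|_2^2\lesssim\mathcal Lq^2 .
$$

At the same points, $\|wR_0\|\le\frac12$, whence $\|wR_1\|\le1$ and $\|\mu^{1/2}R_1\|_2\le2\|\mu^{1/2}R_0\|_2$. By the resolvent identity, these norms grow at most by a factor $1+|z|$ along the lines. In the expansion

$$
R=R_0+R_0wR_0+R_0wR_1wR_0+R_1(V+VRV)R_1,
$$

the last two terms therefore contribute $O(\mathcal Lq^2)$. On each loop, the second term gives the mean of $v_\parallel$ times a Riemann sum of the odd function $kf'(\omega_{\rm K})$, which is $O(1)$. That mean is at most $\oint\mu\,ds$. The first term gives $2\ell c_0+O(1/\ell)$ by Poisson summation and (5), and $1/\ell\lesssim\oint\eta\,ds$. Adding the loops yields (14).

For a rotating array, which is a true equilibrium state, the sign and size of the effect can be determined. Consider parallel lines at distances $R_{ij}>a$, rotating rigidly with angular velocity $\Omega$. In the rotating frame, $\Omega$ is added to $\mathcal H$. At wave number $k$, (3) reduces to the familiar $2\times2$ blocks [3,11]

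$$
\mathcal H_{ij}=\frac{\Gamma k^2}{4\pi}\big[K_0(|k|R_{ij})-K_2(|k|R_{ij})\,\Theta_{ij}\big],\qquad
\mathcal H_{jj}=\omega_0+\frac\Gamma{2\pi}\sum_{i\ne j}\frac{\Theta_{ij}}{R_{ij}^2}. \tag{15}
$$

Here $\omega_0=\omega_{\rm K}+\Omega$, the $K_n$ are modified Bessel functions, and $\Theta_{ij}=2\hat{\mathbf R}_{ij}\hat{\mathbf R}_{ij}-1$. The last sum is a strain, with eigenvalues $\pm S_j$. Because the $\Theta_{ij}$ anticommute with $\Sigma$, evaluating $\frac12{\rm Tr}D^2$ gives the sum rule

$$
\sum_\alpha(\omega_\alpha^2-\omega_0^2)=-\sum_jS_j^2-\Big(\frac{\Gamma k^2}{4\pi}\Big)^2\sum_{i\neq j}\big(K_2^2-K_0^2\big)\equiv-\Delta(k)<0 . \tag{16}
$$

The function $f(x)=\prod_{j\ge1}(1+x^2/4\pi^2j^2)^{-2}$ is decreasing and convex in $x^2$. Write $f(\hbar\omega/k_BT)=\varphi(\omega^2)$. For a stable array, the tangent line inequality gives

$$
\sum_\alpha\varphi(\omega_\alpha^2)\ge\sum_j\varphi(\omega_0^2)+|\varphi'(\omega_0^2)|\,\Delta(k). \tag{17}
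$$

At any density and temperature, the coupling thus *raises* the specific heat above that of independent lines with the spectrum $\omega_0$.

In the triangular lattice, which is stable [12], $S_j=0$. Let $b$ be the spacing. The Bloch frequencies are $\omega^2=(\omega_0+B_0)^2-|B_2|^2$, where $B_0$ and $B_2$ are the lattice Fourier sums of the two terms in $\mathcal H_{ij}$. One has $|B_0|\lesssim\Omega$, and $|B_2|\le\omega_0+B_0$ by stability. Both sums decay exponentially for $|k|b>1$. Hence $\omega^2-\omega_0^2=O(\Omega^2\ln^2(b/\xi))$, and it is appreciable only for $|k|\lesssim1/b$. Taylor's formula then turns (17) into an equality up to fourth order in $\hbar\Omega/k_BT$. With $f=1-x^2/12+\dots$ and

$$
\int_0^\infty x^4(K_2^2-K_0^2)\,dx=\frac{(315-27)\pi^2}{512}=\frac{9\pi^2}{16},
$$

there results

$$
\frac{C_{\rm L}}{k_B\mathcal L}=\int\frac{dk}{2\pi}f\!\left(\frac{\hbar\omega_0}{k_BT}\right)+\frac3{1024\pi}\Big(\frac{\hbar\Gamma}{k_BT}\Big)^2\sum_{\mathbf R\ne0}\frac1{R^5}+O\!\left(\frac1b\Big[\frac{\hbar\Omega}{k_BT}\ln\frac b\xi\Big]^4\right). \tag{18}
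$$

The lattice sum equals $4.72\,L_0^{5/2}$. The first term contains the single line correction due to rotation (cf. Ref. [6]). To leading logarithmic order, it is $c_0(1-0.186\,\hbar\Omega/k_BT)$, where $\Omega=\Gamma L_0/2$ and $0.186=|\zeta(\frac12)|/3\zeta(\frac32)$. The coupling of the lines first appears at *fifth* order in $L_0^{1/2}/k_T$, although the fraction of strongly coupled modes is of first order. The reason is that those modes are classical, and contribute $k_B$ almost regardless of their frequency.

We now go beyond the harmonic approximation, to obtain the analogue of Dyson's spin wave correction [13]. This part is a perturbative calculation, not a bound. For a line along $z$ with complex displacement $\psi(z)$, the field $(\rho\Gamma/2\hbar)^{1/2}\psi$ is a Bose field [3,14]. The quartic part of (2) is known from the theory of the Kelvin cascade [7,15]. At lowest order in gradients, rotational invariance allows zero point motion to renormalize only the line tension [16]. We may therefore normal order the quartic term and use the physical value of $\xi$.

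With Bose factors $n_k$, put

$$
Q(\sigma)=\langle|\psi(\sigma)-\psi(0)|^2\rangle=\frac{4\hbar}{\rho\Gamma}\int\frac{dk}{2\pi}\,n_k(1-\cos k\sigma),\qquad\theta^2=\tfrac12Q''(0).
$$

By Wick's theorem, the free energy per length changes by

$$
\Delta F=\frac{\rho\Gamma^2}{4\pi}\int_0^\infty d\sigma\Big[g_1\big(\tfrac12QQ''+\tfrac14Q'^2\big)+g_2Q^2\Big]-\tfrac14\rho\Gamma\nu_c\theta^4 . \tag{19}
$$

For $\sigma<a\ll1/k_T$ we may set $Q=\theta^2\sigma^2$, and integration by parts reduces this part of the integral to $-I\theta^4/4$. Integration by parts reduces the remaining part to

$$
\tfrac78\theta^4+\int_a^\infty d\sigma\Big(\frac{Q'^2}{8\sigma^3}-\frac{3Q^2}{4\sigma^5}\Big).
$$

The integrand is a combination of cosines with wave numbers $k$, $k'$ and $k\pm k'$, for which

$$
\int_a^\infty\frac{\cos k\sigma}{\sigma^{2j+1}}d\sigma=\frac{(-k^2)^j}{(2j)!}\big(h_j-\gamma_E-\ln|k|a\big)+\dots,\qquad h_1=\tfrac32,\quad h_2=\tfrac{25}{12}.
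$$

The omitted lower powers of $k$ cancel, and the higher ones vanish with $a$. All core parameters combine into $\xi$, leaving

$$
\begin{gathered}
\Delta F=-\frac{\hbar^2}{4\rho\Gamma}\iint\frac{dk\,dk'}{(2\pi)^2}\,n_kn_{k'}\,\mathcal T(k,k'),\\
\mathcal T=(k^2+k'^2)\big[\omega_{\rm K}(k+k')+\omega_{\rm K}(k-k')\big]-2k^2\omega_{\rm K}(k)-2k'^2\omega_{\rm K}(k')+\frac{\Gamma}{4\pi}k^2k'^2 .
\end{gathered}\tag{20}
$$

As a check, $\mathcal T\to2kk'^2\,d\omega_{\rm K}/dk$ for $k'\to0$. This reproduces the frequency $\omega_{\rm K}(k\cos\vartheta)$ of a wave on a line tilted by a small angle $\vartheta$, including the nonlogarithmic part. By power counting, higher orders cost further factors $\theta^2\sim mk_T^3/\rho$.

To leading logarithmic order, $\mathcal T=\Gamma\Lambda k^2k'^2/\pi$ and $\Delta F=-\zeta^2(\frac32)\,k_BT\,mk_T^4/32\pi^2\rho\propto T^3$. The relative increase of the specific heat is thus

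$$
\frac{\Delta C_{\rm L}}{C_{\rm L}}\simeq\frac{\zeta(\frac32)}{2\pi^{3/2}}\,\frac{mk_T^3}{\rho}. \tag{21}
$$

For $^4$He, with $c_s=240$ m/sec, Eqs. (1), (12) and (13) give

$$
\frac{C_{\rm L}}{C_{\rm ph}}\simeq\frac{3.32}{\sqrt\Lambda}\Big(1+\frac{0.30}\Lambda\Big)\frac{L_0[10^6\,{\rm cm}^{-2}]}{T^{5/2}[{\rm mK}]} . \tag{22}
$$

Taking $\xi=1$ Å, one finds $k_T=5.6\cdot10^5\,{\rm cm}^{-1}$ and $\Lambda=5.2$ at 1 mK. For $L_0=10^6\,{\rm cm}^{-2}$, the ratio is then 1.5. The formula of Ref. [2] gives 0.5 for filaments of length $L_0^{-1/2}$. A factor of two arises because waves of both signs of $k$ have to be counted. The rest arises because the logarithm is cut off by $k_T$, and not by the filament length.

Since $d\ln c_0/d\ln T\simeq\frac12+1/(4\Lambda)$, a departure from $\sqrt T$ is not in itself a sign of a dense tangle. The line density is better extracted by plotting $(C_{\rm ph}+C_{\rm L})/k_B\mathcal Vc_0$ against $T^3/c_0$. This gives a straight line with intercept $L_0$.

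The densities up to $10^{11}\,{\rm cm}^{-2}$ in the simulations of Ref. [17] were singled out in Ref. [2] as likely to require a modified spectrum. At the relevant temperature of about 100 mK, $L_0^{1/2}/k_T$ is still only 0.04. The constants in (12) and (14) have not been evaluated, so for a tangle this indicates only the size of the expansion parameter. For a lattice of that density, the relative corrections follow from (18) and (21). They are roughly $-7\cdot10^{-4}$ from rotation, $2\cdot10^{-8}$ from the coupling of the lines, and $6\cdot10^{-3}$ from anharmonicity.

Two limitations should be kept in mind. The model (2) omits compressibility, which changes $c_0$ at relative order $(k_T\xi)^2$, up to logarithms, and would mask the coupling term in helium. Also, the coupling of Kelvin waves to phonons is weak [18], and whether they equilibrate within the lifetime of a given tangle is not decided here.

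According to (12), the specific heat of thermally populated Kelvin modes measures the smoothed line length whenever $q\ll k_T$, however the lines are bent, knotted or arranged. Mutual induction does not limit this determination of the vortex density until the mean line spacing approaches the thermal Kelvin wavelength.

---

[1] D. C. Samuels and C. F. Barenghi, Phys. Rev. Lett. **81**, 4381 (1998).

[2] U. R. Fischer, arXiv:cond-mat/0102020.

[3] A. L. Fetter, Phys. Rev. **162**, 143 (1967).

[4] C. F. Barenghi, R. J. Donnelly, and W. F. Vinen, Phys. Fluids **28**, 498 (1985).

[5] U. R. Fischer and N. Schopohl, arXiv:cond-mat/0008215.

[6] M. Yu. Kagan, *Modern Trends in Superconductivity and Superfluidity*, arXiv:1111.5711, Sec. 1.4.

[7] E. Kozik and B. V. Svistunov, arXiv:2612.49576.

[8] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[9] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic Press, 1978).

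[10] S. C. Crow, AIAA J. **8**, 2172 (1970).

[11] E. S. Raja Gopal, Ann. Phys. (N.Y.) **29**, 350 (1964).

[12] V. K. Tkachenko, Sov. Phys. JETP **23**, 1049 (1966); G. Baym, arXiv:cond-mat/9412066.

[13] F. J. Dyson, Phys. Rev. **102**, 1230 (1956).

[14] B. V. Svistunov, Phys. Rev. B **52**, 3647 (1995).

[15] J. Laurie, V. S. L'vov, S. Nazarenko, and O. Rudenko, Phys. Rev. B **81**, 104526 (2010).

[16] B. Horn, A. Nicolis, and R. Penco, arXiv:1507.05635.

[17] C. Nore, M. Abid, and M. E. Brachet, Phys. Rev. Lett. **78**, 3896 (1997).

[18] E. Kozik and B. Svistunov, Phys. Rev. B **72**, 172505 (2005).
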